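\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\avg}[1]{\langle #1\rangle}

\title{A short proof of Sawyer's mixed weak-type inequality,\\
with the sharp dependence on the weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ombrosi, P\'erez and Recchi proved that, for $u,v\in A_1$, the operator
$f\mapsto v^{-1}M_d(fv)$ maps $L^1(uv)$ into $L^{1,\infty}(uv)$ with norm at
most $c\,[u]_{A_1}^2[v]_{A_1}^4$. We give a short, self-contained proof that
uses no principal cubes. It yields the bound $c\,[u]_{A_1}^2[v]_{A_1}$, which we
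show to be optimal. The argument extends to $v\in A_p$ and to
Calder\'on--Zygmund operators.
\end{abstract}

\section{Introduction and statements of the main results}

Write $M$ for the Hardy--Littlewood maximal operator on $\R^n$, $M_d$ for its
dyadic version, and $\avg{w}_Q$ for the average of $w$ over a cube $Q$.
Muckenhoupt's theorem says that $M$ is bounded on $L^p(w)$, $1<p<\infty$, exactly
when $w\in A_p$, and is of weak type $(1,1)$ exactly when $w\in A_1$. These
classes are defined by the finiteness of
\[
[w]_{A_p}=\sup_Q\,\avg{w}_Q\avg{w^{1-p'}}_Q^{p-1},\qquad
[w]_{A_1}=\sup_Q\frac{\avg{w}_Q}{\inf_Q w},
\]
where infima are always essential infima. Every $A_p$ weight has the form
$uv^{1-p}$ with $u,v\in A_1$. Hence the $L^p$ theorem follows by interpolation
from the endpoint estimate below, which was Sawyer's reason for proving it.

\begin{theorem}[\cite{S} for $n=1$, \cite{CMP} for all $n$]\label{t:sawyer}
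If $u,v\in A_1$, then
\[
\Big\|\frac{M(fv)}{v}\Big\|_{L^{1,\infty}(uv)}\le C_{u,v}\,\|f\|_{L^1(uv)}.
\]
\end{theorem}

The proof is delicate, because $uv$ need not be locally integrable and the level
sets of $M(fv)/v$ are not unions of cubes. Ombrosi, P\'erez and Recchi followed
the constants through it and obtained the first quantitative version.

\begin{theorem}[{\cite[Theorem 1.7]{OPR}}]\label{t:opr}
If $u,v\in A_1$, then
\[
\Big\|\frac{M_d(fv)}{v}\Big\|_{L^{1,\infty}(uv)}
\le c_n\,[u]_{A_1}^2[v]_{A_1}^4\,\|f\|_{L^1(uv)}.
\]
\end{theorem}

The closest later work is by Li, Ombrosi and P\'erez \cite{LiOP}. They extended
Theorem~\ref{t:sawyer} to all $v\in A_\infty=\bigcup_pA_p$, as conjectured in
\cite{CMP}. They also lowered the constant in Theorem~\ref{t:opr} to
\[
c_n[u]_{A_1}[v]_{A_\infty}\big([u]_{A_1}[v]_{A_\infty}+\log[v]_{A_1}\big),
\]
where $[v]_{A_\infty}=\sup_Q v(Q)^{-1}\int_QM(v\chi_Q)$ is the Fujii--Wilson
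constant. All these proofs follow Sawyer's scheme: one splits according to the
size of $v$, selects principal cubes for $u$, and controls their overlap by a
second selection of principal cubes. Shorter arguments are available when
$uv\in A_\infty$ (see \cite{CMP,CRR}), but that hypothesis excludes pairs such as
$u=v=|x|^{-n/2}$.

Our purpose is to prove Theorem~\ref{t:opr} without this scheme. Since
$[v]_{A_1}\ge1$, it is contained in the following statement.

\begin{theorem}\label{t:main}
If $u,v\in A_1$, then
\[
\Big\|\frac{M_d(fv)}{v}\Big\|_{L^{1,\infty}(uv)}
\le 2^{2n+5}\,[u]_{A_1}^2[v]_{A_1}\,\|f\|_{L^1(uv)}.
\]
\end{theorem}

The proof is in Section~\ref{s:A1}. It uses only the Calder\'on--Zygmund cubes of
$fv$. On each of them, H\"older's inequality separates $u$ from $v$ and leaves the
$v$-average of $f$ raised to a power less than one. Such powers are summed by
Kolmogorov's argument. The three classical lemmas that we need are proved in
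Section~\ref{s:prelim}.

It was conjectured in \cite[Conjecture 1.10]{OPR} that the right constant is
$[u]_{A_1}[v]_{A_1}$. This is not so: Theorem~\ref{t:main} is optimal in both
weights simultaneously.

\begin{theorem}\label{t:sharp}
There is an absolute constant $c$ such that, for all $0<\alpha,\beta\le1/2$, one
can find weights with $[u]_{A_1}\le c/\alpha$ and $[v]_{A_1}\le c/\beta$, and a
nonzero $f\in L^1(uv)$, for which
\[
\Big\|\frac{M_d(fv)}{v}\Big\|_{L^{1,\infty}(uv)}
\ge\frac{1}{c\,\alpha^2\beta}\,\|f\|_{L^1(uv)}.
\]
\end{theorem}

The other main estimates of \cite{OPR} concern $u=1$ and $v\in A_p$. A few more
lines give them for every $u\in A_1$.

\begin{theorem}\label{t:Ap}
If $u\in A_1$ and $v\in A_p$, $1\le p<\infty$, then
\[
\Big\|\frac{M_d(fv)}{v}\Big\|_{L^{1,\infty}(uv)}
\le c_n[u]_{A_1}[v]_{A_\infty}
\Big(p\,[u]_{A_1}+\log^+\frac{[v]_{A_p}}{[v]_{A_\infty}}\Big)\|f\|_{L^1(uv)}.
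\]
\end{theorem}

\begin{theorem}\label{t:CZ}
Let $T$ be a Calder\'on--Zygmund operator. If $u\in A_1$ and $v\in A_p$,
$1\le p<\infty$, then, whenever $fv$ is bounded and compactly supported,
\[
\Big\|\frac{T(fv)}{v}\Big\|_{L^{1,\infty}(uv)}
\le c_{n,T}[u]_{A_1}[v]_{A_\infty}
\Big(p\,[u]_{A_1}+\log(e+[v]_{A_p})\Big)\|f\|_{L^1(uv)}.
\]
\end{theorem}

Recall that $1\le[v]_{A_\infty}\le c_n[v]_{A_p}$ (see \cite{HP}). Thus for $u=1$
these two results contain Theorems 1.13 and 1.17 of \cite{OPR}. In that case
Theorem~\ref{t:Ap} also gives the bound $c_n\,p\,[v]_{A_p}$, which is
\cite[Conjecture 1.12]{OPR} up to the factor $p$.

The proofs work in any dyadic lattice, and $M$ is dominated pointwise by finitely
many dyadic maximal operators \cite{HP}. So Theorems~\ref{t:main} and~\ref{t:Ap}
hold for $M$ as well, with other dimensional constants. In particular we recover
the main theorem of \cite{LiOP}.

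\section{Preliminaries}\label{s:prelim}

We write $w(E)=\int_Ew$ and fix $a=2^{n+1}$. A family $\cS$ of dyadic cubes is
\emph{$\gamma$-sparse} if there are pairwise disjoint sets $E_Q\subset Q$,
$Q\in\cS$, with $|E_Q|\ge\gamma|Q|$. The first lemma is the usual
Calder\'on--Zygmund decomposition.

\begin{lemma}\label{l:CZ}
Let $0\le g\in L^1(\R^n)$. There is a $\frac12$-sparse family $\cS$ such that the
sets $E_Q$ cover $\{M_dg>0\}$ up to a null set, and $M_dg\le a\avg{g}_Q$ on $E_Q$.
\end{lemma}

\begin{proof}
For $k\in\Z$, the set $\Omega_k=\{M_dg>a^k\}$ is the disjoint union of the maximal
dyadic cubes $Q$ with $\avg{g}_Q>a^k$, and these satisfy $\avg{g}_Q\le2^na^k$.
Let $\cS$ consist of all such cubes, and put $E_Q=Q\setminus\Omega_{k+1}$. The
sets $E_Q$ partition $\{0<M_dg<\infty\}$, and $M_dg\le a^{k+1}<a\avg{g}_Q$ on
$E_Q$. Finally, $|Q\cap\Omega_{k+1}|\le a^{-k-1}g(Q)\le|Q|/2$.
\end{proof}

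The second is the reverse H\"older inequality of Lerner, Ombrosi and P\'erez
\cite{LOP}.

\begin{lemma}\label{l:RH}
Let $u\in A_1$ and $r=1+\delta$, where $\delta=1/(a[u]_{A_1})$. Then
$\avg{u^r}_Q^{1/r}\le2[u]_{A_1}\inf_Qu$ for every dyadic cube $Q$.
\end{lemma}

\begin{proof}
Let $M_Q$ be the maximal operator over dyadic subcubes of $Q$, so that
$u\le M_Qu\le[u]_{A_1}u$ a.e.\ on $Q$. Put $h=\min\{M_Qu,m\}$ on $Q$. If
$t\ge\avg{u}_Q$, the maximal subcubes on which the average of $u$ exceeds $t$ have
average at most $2^nt$. Hence $u(\{h>t\})\le2^nt\,|\{h>t\}|$, and
\begin{align*}
\int_Qh^\delta u=\delta\int_0^\infty t^{\delta-1}u(\{h>t\})\,dt
&\le\avg{u}_Q^\delta\,u(Q)+2^n\delta\int_Qh^{1+\delta}\\
&\le\avg{u}_Q^\delta\,u(Q)+\frac12\int_Qh^\delta u.
\end{align*}
Absorbing the last term and letting $m\to\infty$ gives
$\avg{u^r}_Q\le2\avg{u}_Q^r$. Now use $\avg{u}_Q\le[u]_{A_1}\inf_Qu$.
\end{proof}

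The third is a weak form of the Carleson embedding theorem. It needs no
Muckenhoupt condition.

\begin{lemma}\label{l:weak}
Let $v$ be a weight and let $u,g\ge0$ be measurable. Let $\cS$ be a family of
dyadic cubes, and let $c_Q\ge0$ satisfy
$\sum_{Q\in\cS,\,Q\subset R}c_Q\le Kv(R)$ for all $R\in\cS$. Then, for $s>0$,
\[
\sum_{Q\in\cS:\ g(Q)>s\,v(Q)}c_Q\inf_Qu\le\frac Ks\int gu.
\]
\end{lemma}

\begin{proof}
We may assume that $\cS$ is finite and that all its cubes satisfy $g(Q)>sv(Q)$.
For $t>0$, let $R_i$ be the maximal cubes of $\cS$ with $\inf_{R_i}u>t$. They are
disjoint and lie in $\{u>t\}$ up to null sets. Therefore
\[
\sum_{Q:\ \inf_Qu>t}c_Q\le K\sum_iv(R_i)\le\frac Ks\,g(\{u>t\}).
\]
Integrate in $t$.
\end{proof}

From now on $A=[u]_{A_1}$, $r$ is the exponent of Lemma~\ref{l:RH}, and
\[
\theta=1-\frac1r=\frac1{1+aA}.
\]

\section{The $A_1$ case}\label{s:A1}

\begin{proof}[Proof of Theorem~\ref{t:main}]
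Let $B=[v]_{A_1}$. By homogeneity and monotone convergence, it suffices to take
$g=|f|v\in L^1(\R^n)$ and estimate $uv(G)$, where $G=\{M_dg>v\}$. Let $\cS$ be the
family of Lemma~\ref{l:CZ}. Up to a null set, $G$ is the disjoint union of the
sets $G_Q=G\cap E_Q$.

On $G_Q$ we have $v<a\avg{g}_Q$, and so $v\le(a\avg{g}_Q)^{1-\theta}v^\theta$. By
H\"older's inequality and Lemma~\ref{l:RH},
\begin{equation}\label{e:key}
\begin{split}
uv(G_Q)&\le\big(a\avg{g}_Q\big)^{1-\theta}
\Big(\int_Qu^r\Big)^{1-\theta}v(G_Q)^\theta\\
&\le2A\,\big(a\,g(Q)\big)^{1-\theta}\,v(G_Q)^\theta\,\inf_Qu.
\end{split}
\end{equation}

Put $\lambda_Q=aB\,g(Q)/v(Q)$. We use $v\in A_1$ twice. First, if $|G_Q|>0$, then
$\avg{v}_Q\le B\inf_Qv<aB\avg{g}_Q$, that is, $\lambda_Q>1$. Second,
$v(Q)\le B|Q|\inf_Qv\le2B\,v(E_Q)$, that is, $a\,g(Q)\le2\lambda_Qv(E_Q)$. Since
$G_Q\subset E_Q$, summing \eqref{e:key} gives
\begin{equation}\label{e:sum}
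uv(G)\le4A\sum_{\lambda_Q>1}\lambda_Q^{1-\theta}\,v(E_Q)\inf_Qu.
\end{equation}

The sets $E_Q$ are disjoint, so Lemma~\ref{l:weak} applies with $c_Q=v(E_Q)$ and
$K=1$:
\[
\sum_{\lambda_Q>s}v(E_Q)\inf_Qu\le\frac{aB}{s}\int gu,\qquad s>0.
\]
Inserting $\lambda_Q^{1-\theta}=1+(1-\theta)\int_1^{\lambda_Q}s^{-\theta}\,ds$
into \eqref{e:sum}, we conclude that
\[
uv(G)\le4aAB\Big(1+(1-\theta)\int_1^\infty\frac{ds}{s^{1+\theta}}\Big)\int gu
=\frac{4aAB}{\theta}\int gu.
\]
Since $1/\theta\le2aA$ and $8a^2=2^{2n+5}$, the proof is complete.
\end{proof}

\begin{observation}
The hypothesis on $u$ was used only to bound $\avg{u^r}_Q^{1/r}$. For an arbitrary
weight $u$ and any $r>1$, that quantity is at most $\inf_QM_ru$, where
$M_ru=M(u^r)^{1/r}$. The same lines therefore give
\[
\Big\|\frac{M_d(fv)}{v}\Big\|_{L^{1,\infty}(uv)}
\le2^{n+2}\,r'\,[v]_{A_1}\int|f|\,v\,M_ru.
\]
\end{observation}

\section{The $A_p$ case}\label{s:Ap}

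Here and in Section~\ref{s:CZ} we write $B=[v]_{A_p}$, $H=[v]_{A_\infty}$ and
$N=\int gu$. We need two standard facts. By H\"older's inequality,
\begin{equation}\label{e:Ap}
\Big(\frac{|E|}{|Q|}\Big)^p\le B\,\frac{v(E)}{v(Q)},\qquad E\subset Q.
\end{equation}
Also, if $\cS$ is $\gamma$-sparse, then
\begin{equation}\label{e:FW}
\sum_{Q\in\cS,\,Q\subset R}v(Q)
\le\frac1\gamma\sum_{Q\in\cS,\,Q\subset R}\int_{E_Q}M(v\chi_R)
\le\frac H\gamma\,v(R).
\end{equation}
As in \cite{LiOP}, we sort the cubes by the ratio of the averages of $g$ and $v$:
\[
\cS_j=\{Q\in\cS:\ 2^{-j}<g(Q)/v(Q)\le2^{1-j}\},\qquad j\in\Z.
\]
By \eqref{e:FW}, Lemma~\ref{l:weak} applies with $c_Q=v(Q)$ and gives
\begin{equation}\label{e:class}
\sum_{Q\in\cS_j}g(Q)\inf_Qu\le2^{1-j}\sum_{Q\in\cS_j}v(Q)\inf_Qu
\le\frac{2H}\gamma\,N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:Ap}]
Keep $g$, $G$, $\cS$ and $G_Q$ as in Section~\ref{s:A1}, so that $\gamma=1/2$.
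Inequality \eqref{e:key} still holds, since it used no hypothesis on $v$. Let
\[
\Sigma_j=\sum_{Q\in\cS_j}v(G_Q)\inf_Qu.
\]
Lemma~\ref{l:weak} with $c_Q=v(G_Q)$ and $K=1$ gives $\Sigma_j\le2^jN$. On the
other hand, for $Q\in\cS_j$,
\[
v(G_Q)\le a\,g(Q)\frac{|G_Q|}{|Q|}\le a\,2^{1-j}v(Q),
\]
and hence $|G_Q|/|Q|\le(2aB2^{-j})^{1/p}$ by \eqref{e:Ap}. Combining these facts
with \eqref{e:class}, we get
\[
\Sigma_j\le4aHN\,m_j,\qquad
m_j=\min\big\{2^j/H,\ 1,\ (2aB2^{-j})^{1/p}\big\}.
\]
Now \eqref{e:key}, H\"older's inequality for sums and \eqref{e:class} yield
\[
uv(G)\le2A\sum_j(4aHN)^{1-\theta}\,\Sigma_j^\theta
\le8aAHN\sum_jm_j^\theta.
\]
The terms with $2^j\le H$ add up to at most $2/\theta$, and those with
$2^j\ge2aB$ to at most $2p/\theta$. At most $1+\log_2^+(2aB/H)$ terms remain, each
at most $1$. Since $1/\theta\le2aA$, the theorem follows.
\end{proof}

\section{A counterexample}\label{s:example}

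The idea of placing a spike of the weight in each dyadic shell appears in
\cite{LLOR}, where a quadratic lower bound is proved for $v=u^{-1}$. Here $v$ has
to be an $A_1$ weight too.

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
It is enough to work on $\R$. In $\R^n$, let the weights depend only on $x_1$ and
multiply $f$ by the indicator of $[0,1)^{n-1}$ in the other variables. Let
\[
\mu=\sum_{k\in\Z}2^{-k}\delta_{2^{-k}},\qquad\omega=M\mu.
\]
Then $\mu([-t,t])\le2t$ for all $t>0$, and long intervals show that $\omega\ge1$.
Also $\omega\le16$ on each $P_k=2^{-k}[\frac54,\frac74]$. Indeed, an interval $J$
that meets $P_k$ and contains an atom has $|J|\ge2^{-k-2}$, so it lies in
$[-8|J|,8|J|]$. Similarly, $\omega$ is finite away from the atoms. The theorem of
Coifman and Rochberg \cite{CR} states that if $M\mu<\infty$ a.e., then
$[(M\mu)^s]_{A_1}\le c/(1-s)$ for $0<s<1$. Define
\[
u=\omega^{1-\alpha},\qquad
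v=|x|^{\beta-1}\min\big\{\omega^{1/2},\,1+|x|^{-\beta}\big\}.
\]
Then $[u]_{A_1}\le c/\alpha$.

We check that $[v]_{A_1}\le c/\beta$. Let $J$ be an interval. If
$|J|\le\operatorname{dist}(J,0)$, both $|x|^{\beta-1}$ and $1+|x|^{-\beta}$ vary by
at most a factor $2$ on $J$. Truncating $\omega^{1/2}$ at a constant height does
not increase its $A_1$ constant, so $\avg{v}_J\le c\inf_Jv$. Otherwise
$J\subset[-\rho,\rho]$ with $\rho=2|J|$. Every interval $[-t,t]$ contains some
$P_k$, so $\avg{\omega^{1/2}}_{[-t,t]}\le c$. Summing over dyadic shells,
\[
v(J)\le c\sum_{m\ge0}(2^{-m}\rho)^\beta\le c\rho^\beta/\beta,
\]
while $v\ge\rho^{\beta-1}$ on $J$. This proves the claim.

Let $L=\lfloor1/(\alpha\beta)\rfloor$, $g=5\chi_{P_{L+1}}/|P_{L+1}|$ and $f=g/v$.
Then $\|f\|_{L^1(uv)}\le80$. For $1\le k\le L$, consider the disjoint intervals
\[
I_k=\big(2^{-k},\,2^{-k}+2^{-k}4^{-k\beta}\big).
\]
On $I_k$ we have $\omega(x)\ge2^{-k}/(x-2^{-k})\ge4^{k\beta}\ge x^{-2\beta}$.
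Therefore $1/x\le v\le2/x$ there, and averaging $g$ over $[0,2^{1-k})$ gives
\[
2^{k-1}\le v\le2^{k+1}<5\cdot2^{k-1}\le M_dg\qquad\text{on }I_k.
\]
Moreover,
\[
u(I_k)\ge\int_0^{|I_k|}\Big(\frac{2^{-k}}{s}\Big)^{1-\alpha}ds
=\frac{2^{-k}4^{-k\alpha\beta}}{\alpha}\ge\frac{2^{-k}}{4\alpha}.
\]
Hence
$uv(\{M_dg>v\})\ge\sum_{k=1}^Luv(I_k)\ge L/(8\alpha)\ge1/(16\alpha^2\beta)$.
\end{proof}

\section{Calder\'on--Zygmund operators}\label{s:CZ}

This section, unlike Sections~\ref{s:A1} and~\ref{s:Ap}, relies on an outside
result, the sparse domination theorem \cite{CAR,LN,L}. If $T$ is a
Calder\'on--Zygmund operator and $g$ is bounded with compact support, there are
$3^n$ dyadic lattices, each containing a $\gamma$-sparse family $\cS^i$ with
$\gamma=\gamma(n)$, such that
\[
|Tg|\le c_{n,T}\sum_{i=1}^{3^n}\mathcal A_{\cS^i}|g|\quad\text{a.e.},
\qquad\text{where }\ \mathcal A_\cS g=\sum_{Q\in\cS}\avg{g}_Q\chi_Q.
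\]
The absorption step below is modelled on the one that Caldarelli and
Rivera-R\'{\i}os \cite{CRR} use when $uv\in A_\infty$.

\begin{proof}[Proof of Theorem~\ref{t:CZ}]
It suffices to estimate $uv(\{\mathcal A_\cS g>v\})$ for $g=|f|v$ and a finite
$\gamma$-sparse family $\cS$. Take $M_d$ in the lattice of $\cS$.
Theorem~\ref{t:Ap} controls the set $\{M_dg>v\}$, which leaves
$G=\{\mathcal A_\cS g>v\ge M_dg\}$. Put $\eta_Q=|G\cap Q|/|Q|$. By H\"older's
inequality and Lemma~\ref{l:RH},
\begin{equation}\label{e:sparse}
uv(G)\le\sum_{Q\in\cS}\avg{g}_Q\,u(G\cap Q)
\le2A\sum_j\sum_{Q\in\cS_j}\eta_Q^\theta\,g(Q)\inf_Qu<\infty.
\end{equation}
Since $v\ge\avg{g}_Q$ on $G\cap Q$, Chebyshev's inequality gives $\eta_Q\le2^j$
for $Q\in\cS_j$.

Let $\tau_j=20\gamma^{-1}AH\,2^{-j/2}$, and call $Q\in\cS_j$ \emph{heavy} if
$v(G\cap Q)>\tau_jv(Q)$. This forces $j\ge1$. Apply Lemma~\ref{l:weak} with
$c_Q=v(Q)$ and with $v\chi_G$ in place of $g$. It shows that the heavy cubes
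contribute to \eqref{e:sparse} at most
\[
2A\sum_{j\ge1}2^{1-j}\,\frac{H}{\gamma\tau_j}\,uv(G)
=\frac15\sum_{j\ge1}2^{-j/2}\,uv(G)\le\frac12\,uv(G),
\]
which we absorb. For the other cubes, $\eta_Q\le(B\tau_j)^{1/p}$ by \eqref{e:Ap}.
So \eqref{e:class} gives
\[
uv(G)\le\frac{8AHN}{\gamma}\sum_j\min\big\{2^j,\,1,\,(B\tau_j)^{1/p}\big\}^\theta
\le c_nAHN\Big(\frac p\theta+\log(eABH)\Big).
\]
It remains to use $1/\theta\le2aA$, $\log A\le A$ and $H\le c_nB$.
\end{proof}

\end{document}
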